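\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.76,centering]{geometry}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}
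\title[Stochastic wave equations with constraints]{Existence of weak
solutions for stochastic wave equations with constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct probabilistically weak solutions to semilinear wave
equations with martingale noise whose drift is a maximal monotone graph
that need not be everywhere defined. In dimension $d\le3$, every graph
whose domain has nonempty interior is allowed. The same is true for
$d\ge4$, except that we impose a condition at infinity when the domain
is a half-line. In particular, the obstacle problem for the undamped wave
equation has, in every dimension, a global finite energy solution whose
reaction is carried by the contact set.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with global existence for the inclusion
\begin{equation}\label{eq:0}
\partial_t^2u-\Delta u+\beta(u)\ni F(u)+G(u)\dot M
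\end{equation}
on $[0,T]\times D$, with Dirichlet boundary conditions. The set
$D\subset\R^d$ is open and bounded, $\beta$ is a maximal monotone graph in
$\R\times\R$, and $M$ is a square integrable martingale in a Hilbert space,
possibly with jumps. Marinelli and Quer-Sardanyons \cite{MQ} proved that
\eqref{eq:0} has a probabilistically weak solution if $\dom\beta=\R$ (and
$0\in\beta(0)$, $F=0$, $G$ is Lipschitz, $D$ is smooth). Our aim is to
remove the assumption on $\dom\beta$. The equation then contains a
constraint, and covers, for instance, a membrane hitting a rigid obstacle
and the logarithmic potentials of phase field models.

When $\dom\beta=\R$, the regularized drifts $\beta_n(u_n)$ are
equi-integrable, by an argument going back to Strauss \cite{Str} and
Br\'ezis \cite{Bre}. This fails if $\dom\beta$ has a finite endpoint. The
limit of $\beta_n(u_n)$ is then a measure, and one has to show that it acts
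only where $u$ touches the constraint. Monotonicity arguments require an
upper bound on the limit of $|\partial_tu_n|^2-|\nabla_xu_n|^2$. The
div-curl lemma controls oscillations of this quantity, but not
concentrations: $u_n$ might touch the obstacle along thin spikes that
disappear in the limit and leave their reaction behind.

For stochastic wave equations with continuous drift of polynomial growth,
see Ondrej\'at \cite{Ond}. Kim treated stochastic constraints on the
boundary values \cite{Kim08} and on the velocity \cite{Kim16}. The
deterministic obstacle problem has been solved for $d=1$, see
\cite{AP,Sch,BS,Mar,FF}. For $d\geq2$, solutions satisfying the contact
condition are known for obstacles on the boundary \cite{LS,Kim89}, and in
the presence of a viscous term $-\Delta\partial_tu$ \cite{JMNS,BRSS}. The
closest results without viscosity are those of Bonafini, Novaga and Orlandi
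\cite{BNO} (see also \cite{BLNO}) and the very weak solutions of Campos and
Rodrigues \cite{CR}. In these the reaction has the right sign, but is not
shown to be carried by the contact set. We know of no earlier existence
theorem with this property for interior obstacles and $d\ge2$, even
without noise.

We exclude spikes by two independent arguments. The first works in any
dimension. The reaction of a spike would produce an isotropic pressure in
the stress-energy tensor, while a tensor with controlled divergence can
concentrate only in singular directions. The latter principle is the
vanishing mass theorem of Gennaioli and Rindler \cite{GR}, which has
precursors in \cite{DR,Ser}. We borrow their idea of using the heat flow,
and prove a quantitative variant that tolerates a white-in-time
divergence. The second argument, for $d\le3$ and one-sided constraints,
uses an elliptic approximation of the wave operator with a positive
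kernel. One case is not covered by either: $d\geq4$, $\dom\beta$ a
half-line, and $\beta$ so irregular at infinity that \eqref{eq:H} below
fails. We make no claim of uniqueness, which for constrained problems
requires an impact law already when $d=1$ \cite{Sch}.

Section~\ref{sec:main} gives the notion of solution and the main result,
Theorem~\ref{thm:main}. The two compactness arguments are developed in
Section~\ref{sec:aux}, and the theorem is proved in
Section~\ref{sec:proof}.

\section{Main result}\label{sec:main}
\subsection{Notation and preliminaries}
Set $N=1+d$, $D_T=(0,T)\times D$, $z=(t,x)$, $\nabla=(\partial_t,\nabla_x)$
and $\Box=\partial_t^2-\Delta$. The divergence is taken in $z$, row by row
for matrices. We write $L^2=L^2(D)$, $H^1_0=H^1_0(D)$, and $\|\cdot\|_p$ for
Lebesgue norms. The boundary values are those of a fixed harmonic function
$h\in H^1(D)$. The letter $C$ denotes constants that may change from line
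to line.

Let $\beta=\partial j$, with $j:\R\to(-\infty,\infty]$ convex and lower
semicontinuous, and assume that the interior $(a,b)$ of $\dom\beta$ is not
empty, where $-\infty\le a<b\le\infty$. Only graphs whose domain is a
single point are thereby excluded. The energy is
\[
\cE(u,v)=\int_D\Big(\frac12|v|^2+\frac12|\nabla_xu|^2+j(u)\Big)\,dx.
\]

The noise is as in \cite{MQ}; see \cite{Met,PZ} for the stochastic
calculus. Thus $M$ is a square integrable martingale in a separable Hilbert
space $\cH$, on a basis $(\Omega,\cF,(\cF_t),\P)$ satisfying the usual
conditions, with covariance process $Q_M$, and
$\langle\!\langle M\rangle\!\rangle(t)-\langle\!\langle M\rangle\!\rangle(s)
\le(t-s)Q$ for $s\le t$, where $Q\geq0$ is a nuclear operator. Let
$\mathcal L_2^Q$ be the space of Hilbert-Schmidt operators from $Q^{1/2}\cH$
to $L^2$, with norm $|\cdot|_Q$. Then
$\int|\Phi|^2_{Q_M}\,d\langle M\rangle\le\int|\Phi|_Q^2\,ds$. We assume that
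$F:L^2\to L^2$ and $G:L^2\to\mathcal L_2^Q$ are continuous and of linear
growth.

An \emph{extension} of the basis is a stochastic basis on a product
$\Omega\times\cX$, with first marginal $\P$, on which every
$(\cF_t)$-martingale is still a martingale. In particular, $M$ keeps its
brackets.

For $u\in H^1(D_T)$ and $z\in[0,T)\times D$, let $\tilde u(z)$ be the limit,
if it exists in $\R$, of the averages of $u$ over $B_r(z)\cap D_T$ as $r\to0$.

\begin{defi}\label{def:incl}
Let $\mu$ be a locally finite signed measure on $[0,T)\times D$, with
Lebesgue decomposition $\mu=g\,dz+\mu_s$. We write $\mu\in\beta(u)$ if
$\tilde u$ exists $|\mu|$-a.e.\ and
\[
g\in\beta(u)\ \text{ a.e.},\qquad
\tilde u=b\ \ \mu_s^+\text{-a.e.},\qquad
\tilde u=a\ \ \mu_s^-\text{-a.e.}
\]
\end{defi}
Thus $\mu_s^+=0$ if $b=\infty$, and $\mu_s^-=0$ if $a=-\infty$.

\subsection{Main result}
Let $u_0,v_0$ be $\cF_0$-measurable, with values in $h+H^1_0$ and $L^2$.

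\begin{defi}\label{def:sol}
A \emph{weak solution} of \eqref{eq:0} consists of an extension of the
basis, an adapted continuous $L^2$-valued process $u$ and a random measure
$\mu$ such that, almost surely, $u(0)=u_0$, $u-h\in L^\infty(0,T;H^1_0)$,
$\partial_tu\in L^\infty(0,T;L^2)$, $\mu\in\beta(u)$, and
\begin{equation}\label{eq:weak}
\int_{D_T}\big((Z-\partial_tu)\partial_t\varphi
+\nabla_xu\cdot\nabla_x\varphi\big)\,dz+\int\varphi\,d\mu=0
\qquad\forall\varphi\in C_c^\infty([0,T)\times D),
\end{equation}
where $Z(t)=v_0+\int_0^tF(u)\,ds+\int_0^tG(u)\,dM$.
\end{defi}

\begin{thm}\label{thm:main}
Assume that $\E(\|u_0\|_{H^1}^2+\|v_0\|_2^2+\|j(u_0)\|_1)<\infty$. If
$d\ge4$ and exactly one of $a$, $b$ is finite, assume also that, for each
$\ep>0$,
\begin{equation}\label{eq:H}
2j(y)\le(1+\ep)\,my+\ep|y|^{2d/(d-2)}
\qquad\text{whenever $m\in\beta(y)$ and $|y|$ is large enough.}
\end{equation}
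Then \eqref{eq:0} has a weak solution. It satisfies
$\E\esssup_{t}(\|\nabla u(t)\|_2^2+\|j(u(t))\|_1)<\infty$ and, for a.e.\ $t$,
\begin{equation}\label{eq:ei}
\E\,\cE(u(t),\partial_tu(t))\le\E\,\cE(u_0,v_0)
+\E\int_0^t\ip{F(u)}{\partial_tu}\,ds
+\frac12\E\int_0^t|G(u)|_{Q_M}^2\,d\langle M\rangle.
\end{equation}
If $h=0$ and $a<0<b$, then also $\E\,|\mu|([0,T)\times D)<\infty$.
\end{thm}

\begin{rmk}
(i) If $h=0$ and $\dom\beta=\R$, then $\mu=g\,dz$ with $g\in\beta(u)$
integrable in $(\omega,t,x)$. For smooth $D$, testing \eqref{eq:weak} with
the Dirichlet eigenfunctions, which is allowed by density, gives the
Duhamel formula used as a definition in \cite{MQ}. So
Theorem~\ref{thm:main} contains the main result of that paper.

(ii) Condition \eqref{eq:H} holds if $j(y)=o(|y|^{2d/(d-2)})$, or if
$\liminf my/j(y)\geq2$ with $j>0$, at the infinite end of $(a,b)$. It
therefore allows pure obstacles, all powers and exponentials, and, when
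$b=\infty$, any $\beta$ that is convex or regularly varying near $+\infty$.
We do not know whether it can be dropped.
\end{rmk}

\begin{coroll}\label{cor:obs}
Let $d\ge1$, $0<b\le\infty$, $\psi\in H^2(D)$, $v_0\in L^2$, and
$u_0\in H^1(D)$ with $0\le u_0-\psi\le b$. There exist $u$, with
$u-u_0\in L^\infty(0,T;H^1_0)$ and $0\le u-\psi\le b$, and Radon measures
$\nu_0,\nu_b\geq0$, such that $\Box u=\nu_0-\nu_b$ with initial data
$(u_0,v_0)$, in the sense of \eqref{eq:weak}. The measures $\nu_0$ and
$\nu_b$ are carried by $\{\widetilde{u-\psi}=0\}$ and
$\{\widetilde{u-\psi}=b\}$, and
$\|\nabla u(t)\|_2^2\le\|v_0\|_2^2+\|\nabla_xu_0\|_2^2$ for a.e.\ $t$.
\end{coroll}
\begin{proof}
Apply the theorem to $u-\psi$, with $j$ the indicator function of
$[0,b]\cap\R$, $F=\Delta\psi$, $G=0$, and $h$ the harmonic part of
$u_0-\psi$. The approximations in Section~\ref{sec:proof} are then
deterministic, hence so is their limit, and \eqref{eq:ei} is the stated
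inequality.
\end{proof}

\section{Auxiliary results}\label{sec:aux}
\subsection{Three known results}
The first is a special case of the div-curl lemma of Conti, Dolzmann and
M\"uller \cite{CDM}.
\begin{thm}\label{thm:cdm}
Let $B\subset\R^N$ be a ball, $u_n\wto u$ in $H^1(B)$ and $A_n\wto A$ in
$L^2(B;\R^N)$. If $A_n\cdot\nabla u_n$ is equi-integrable and
$\Div A_n\to\Div A$ in the dual of $W_0^{1,\infty}(B)$, then
$A_n\cdot\nabla u_n\wto A\cdot\nabla u$ in $L^1(B)$.
\end{thm}

The second follows by mollification from two classical facts: measures in
$H^{-1}$ do not charge sets of zero capacity \cite{BB}, and $H^1$ functions
have Lebesgue points outside such a set \cite[\S4.8]{EG}.
\begin{lemma}\label{lem:cap}
Let $O\subset\R^N$ be open, $u\in H^1(O)$, and let $\mu\in H^{-1}(O)$ be a
locally finite signed measure. Then $|\mu|$-a.e.\ point is a Lebesgue point
of $u$, and $\ip{\mu}{\varphi\,\vartheta(u)}=\int\varphi\,\vartheta(\tilde u)\,d\mu$
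for all $\varphi\in C_c^\infty(O)$, $\vartheta\in C^1_c(\R)$.
\end{lemma}

The third is compactness for stable convergence, see Jacod and M\'emin
\cite{JM}.
\begin{thm}\label{thm:jm}
Let $(X_n)$ be a tight sequence of random variables on $\Omega$ with values
in a Polish space $\cX$. There are a subsequence and a probability $\bar\P$
on $\Omega\times\cX$, with first marginal $\P$, such that
$\E\Psi(\cdot,X_n)\to\int\Psi\,d\bar\P$ for each bounded measurable $\Psi$
that is continuous in its second variable.
\end{thm}

\subsection{Upper semicontinuity of the Lagrangian}
Let $J=\operatorname{diag}(1,-1,\dots,-1)$ and $q(\xi)=\xi\cdot J\xi$. For
$\xi=(\xi_0,\xi')\in\R^N$ and $k\ge0$, the energy density, the Lagrangian
and the stress-energy tensor are
\[
\en=\tfrac12|\xi|^2+k,\qquad L=\tfrac12q(\xi)-k,\qquad
S=J\xi\otimes J\xi-LJ.
\]
Note that $S_{00}=\en$ and $|L|+|S|\le C\en$.

\begin{lemma}\label{lem:alg}
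For every $\delta>0$ there is $C_\delta$ such that, for each unit vector
$\eta$, some $c_\eta\in[0,C_\delta]$ satisfies
$L\le c_\eta\,\eta\cdot S\eta+\delta\en$ for all $(\xi,k)$.
\end{lemma}
\begin{proof}
With $\ell=\eta\cdot J\xi$ we have $\eta\cdot S\eta=\ell^2-Lq(\eta)$. If
$q(\eta)<0$, then $L\le|q(\eta)|^{-1}\eta\cdot S\eta$. If $q(\eta)\geq0$, the
reverse Cauchy-Schwarz inequality $q(\xi)q(\eta)\le\ell^2$ gives
$\eta\cdot S\eta\geq\ell^2/2$. In this case also
$|\xi_0|\le\sqrt2|\ell|+|\xi'|$, so that
\[
L\le\tfrac12q(\xi)\le|\ell||\xi|\le\tfrac\delta2\en+\tfrac2\delta\,\eta\cdot S\eta .
\]
Thus each $\eta$ admits a constant for which the claim holds with
$\delta/2$. Since $|S|\le C\en$, the same constant works with $\delta$ in a
neighbourhood of $\eta$, and the sphere is compact.
\end{proof}

Let $P_s$ be the heat semigroup of $\R^N$, with kernel $\Gamma_s$. For a
compactly supported distribution $f$, set
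\[
\|f\|_*=\int_0^1s^{-2/3}\|P_sf\|_1\,ds .
\]
Given a continuous probability density $\kappa$ on $\R$ supported in
$[0,\infty)$, define
\[
\chi[\kappa](y)=\int_{-\infty}^y\big(1-e^{r-y}\big)\kappa(r)\,dr .
\]
This function increases from $0$ to $1$ and solves $\chi''+\chi'=\kappa$. Its
derivative is again such a density, bounded by $\sup\kappa$. For
$\Lambda\ge1$, fix a density $\kappa_\Lambda\le2/\Lambda$ supported in
$[\Lambda,2\Lambda]$, and let $\chi_\Lambda=\chi[\kappa_\Lambda]$. Then
\begin{equation}\label{eq:chi}
\chi_\Lambda(y)=0\quad\text{for }y\le\Lambda,\qquad
1-\chi_\Lambda(y)\le e^{2\Lambda-y}\quad\text{for all }y .
\end{equation}

The next lemma is our variant of the compensated compactness theorem for
concentrations in \cite[\S3]{GR}.
\begin{lemma}\label{lem:heat}
Let $\en,L,S$ be associated with functions $\xi\in L^2(\R^N;\R^N)$ and
$0\le k\in L^1(\R^N)$ supported in $B_K(0)$, and assume
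$\|\en\|_1+\|\Div S\|_*\le K$. For $0<\delta<1$ and $\Lambda\ge\Lambda_0(K)$,
\[
\int\chi_\Lambda\big(\log(1+\en)\big)\,L\,dz\le C_K\delta+C_{K,\delta}\Lambda^{-1/2}.
\]
\end{lemma}
\begin{proof}
We extend all fields periodically and work on a torus of side $4K$. This
does not increase $\|P_s\Div S\|_1$. For $0<s\le1$, set
\[
\rho=P_s(1+\en),\qquad y=\log\rho,\qquad
\theta=\frac{P_sL}{\rho}-\delta,\qquad\Theta=\frac{P_sS}{\rho}.
\]
These functions are smooth, $\rho\ge1$, $\int\rho\le C_K$, and
$|\theta|+|\Theta|\le C$. Double integrals below are over the torus and
$0<s<1$.

Let $\vartheta$ be $\theta$, an entry of $\Theta$, or the constant $1$. Then
$\rho\vartheta$ and $\rho$ solve the heat equation. Integration by parts
gives, for $\chi=\chi[\kappa]$,
\begin{align}
\frac{d}{ds}\int\rho\vartheta^2&=-2\int\rho|\nabla\vartheta|^2,\label{eq:h1}\\
\frac{d}{ds}\int\rho\vartheta\chi(y)&=-\int\rho\big(2\chi'(y)\nabla\vartheta\cdot\nabla y
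+\kappa(y)\vartheta|\nabla y|^2\big).\label{eq:h2}
\end{align}
From \eqref{eq:h1}, and from \eqref{eq:h2} with $\vartheta=1$ and
$\kappa=\kappa_\Lambda$ or $\kappa=\chi_\Lambda'$, we get
\begin{equation}\label{eq:h3}
\iint\rho\big(|\nabla\theta|^2+|\nabla\Theta|^2\big)\le C_K,\qquad
\iint\rho\,(\kappa_\Lambda+\chi_\Lambda')(y)\,|\nabla y|^2\le C_K .
\end{equation}
We also need the pointwise bound $|\nabla y|\le C_Ks^{-2/3}$. Indeed,
$|\nabla\Gamma_s(z)|$ is at most $s^{-2/3}\Gamma_s(z)$ for $|z|\le s^{1/3}$,
and at most $Ce^{-|z|^2/8}$ otherwise. Hence
$|\nabla\rho|\le s^{-2/3}\rho+C_K$.

The inequality of Lemma~\ref{lem:alg} is linear in $(\en,L,S)$, so it is
preserved by $P_s$. Choosing $\eta$ parallel to $\nabla y$ at each point, we
find $\theta|\nabla y|\le C_\delta|\Theta\nabla y|$. Since
$P_s\Div S=\rho(\Theta\nabla y+\Div\Theta)$, it follows that
\begin{equation}\label{eq:h4}
\rho\,\theta|\nabla y|\le C_\delta\big(\rho|\nabla\Theta|+|P_s\Div S|\big).
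\end{equation}
Choose $\Lambda_0(K)$ larger than $\sup y$ at $s=1$. Integrate \eqref{eq:h2}
in $s$, with $\vartheta=\theta$ and $\kappa=\kappa_\Lambda$. There is no
contribution from $s=1$, and the heat flow is continuous in $L^1$ at $s=0$.
By \eqref{eq:h4},
\begin{multline*}
\int\chi_\Lambda\big(\log(1+\en)\big)\big(L-\delta(1+\en)\big)\\
\le C_\delta\iint\rho\,(\kappa_\Lambda+\chi'_\Lambda)(y)\,|\nabla y|
\big(|\nabla\theta|+|\nabla\Theta|\big)
+\frac{C_\delta}{\Lambda}\iint|\nabla y|\,|P_s\Div S|.
\end{multline*}
The first term is at most $C_{K,\delta}\Lambda^{-1/2}$, by the
Cauchy-Schwarz inequality, \eqref{eq:h3} and
$\kappa_\Lambda+\chi'_\Lambda\le4/\Lambda$. The second is at most
$C_{K,\delta}\Lambda^{-1}\|\Div S\|_*$.
\end{proof}

\begin{prop}\label{prop:usc}
Let $O\subset\R^N$ be open and bounded, $u_n\wto u$ in $H^1(O)$, and
$\Box u_n=f_n-m_n$, where $(f_n)$ converges in $H^{-1}(O)$ and $(m_n)$ is
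bounded in $L^1_{\rm loc}(O)$. Let $k_n\ge0$ be bounded in $L^1(O)$, with
$\liminf k_n\geq k\geq0$ a.e. If $0\le\varphi\in C_c^\infty(O)$ and
$\sup_n\|\Div(\varphi S(\nabla u_n,k_n))\|_*<\infty$, then
\[
\limsup_n\int\varphi L(\nabla u_n,k_n)\le\int\varphi L(\nabla u,k).
\]
\end{prop}
\begin{proof}
We may pass to subsequences, after choosing one along which the upper limit
is a limit. Write $\en_n,L_n$ for the values at $(\nabla u_n,k_n)$, and
$\rho_n=1+\varphi\en_n$. We can assume that
$\ell_i=\lim_n\int_O\min(\rho_n,i)$ exists for each integer $i$. If
$\Lambda_n\to\infty$ slowly enough, then
$\int_O\min(\rho_n,e^{2\Lambda_n})\to\sup_i\ell_i$, and so
$\min(\rho_n,e^{2\Lambda_n})$ is equi-integrable. Set
$\chi_n=\chi_{\Lambda_n}(\log\rho_n)$. By \eqref{eq:chi}, $(1-\chi_n)\rho_n$
is equi-integrable and $\chi_n\to0$ in measure, hence, we may assume, a.e.

Lemma~\ref{lem:heat}, applied to $(\sqrt\varphi\,\nabla u_n,\varphi k_n)$,
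gives $\limsup\int\chi_n\varphi L_n\le0$. Fatou's lemma gives
$\liminf\int(1-\chi_n)\varphi k_n\geq\int\varphi k$. It remains to show that
\begin{equation}\label{eq:dc}
\int(1-\chi_n)\varphi\,q(\nabla u_n)\to\int\varphi\,q(\nabla u).
\end{equation}
Let $A_n=(1-\chi_n)\varphi J\nabla u_n$. Since
$\chi_n\varphi\nabla u_n\to0$ in $L^1$, we have $A_n\wto\varphi J\nabla u$ in
$L^2$. On any ball $B\Subset O$, the sequence
\[
\Div A_n=\nabla\varphi\cdot J\nabla u_n-\varphi m_n+\varphi f_n
-\Div(\chi_n\varphi J\nabla u_n)
\]
is relatively compact in the dual of $W^{1,\infty}_0(B)$, because bounded
subsets of $L^1(B)$ are. Finally, $A_n\cdot\nabla u_n$ is equi-integrable.
Theorem~\ref{thm:cdm} and a partition of unity give \eqref{eq:dc}.
\end{proof}

\subsection{One-sided reactions in dimension at most three}
\begin{prop}\label{prop:3d}
Let $d\le3$, let $O\subset\R^N$ be open and bounded, and $u_n\wto u$ in
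$H^1(O)$. Suppose that $\Box u_n=\nu_n-g_n+f_n$, where $\nu_n,g_n\in L^2(O)$
are nonnegative, $(g_n)$ is locally equi-integrable, and $(f_n)$ converges
in $H^{-1}(O)$. If $0\le\varphi\in C_c^\infty(O)$ and
$\int\varphi\nu_n(u_n-u)^+\to0$, then
\[
\int\varphi\,\nu_n\min(1,|u_n-u|)\to0 .
\]
\end{prop}
\begin{proof}
Adding dummy space variables, we may assume that $d=3$. The equation shows
that $(\nu_n)$ is bounded in $L^1_{\rm loc}$. Take $\eta\in C_c^\infty(O)$
with $0\le\eta\le1$ and $\eta=1$ near the support of $\varphi$, and put
$w_n=\eta(u_n-u)$. Then $w_n\wto0$ in $H^1(\R^4)$, $w_n\to0$ in $L^2$, and
\[
\Box w_n=\eta\nu_n-\eta g_n+f_n',\qquad(f_n')\text{ convergent in }H^{-1}(\R^4).
\]
If $\Phi_n\in H^1_{\rm loc}$ are uniformly bounded and tend to zero locally
in measure, then $\int\varphi g_n\Phi_n\to0$. Consequently
\begin{equation}\label{eq:test}
\int\varphi\nu_n\Phi_n=\ip{\Box w_n-f_n'}{\varphi\Phi_n}+o(1),\qquad
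\Big|\int\varphi\nu_n\Phi_n\Big|\le C\|\nabla\Phi_n\|_2+o(1).
\end{equation}

\emph{Step 1. A positive kernel.} For $\alpha>0$, the Fourier transform of
$(4\pi^2)^{-1}(\alpha t^2+\alpha^{-1}|x|^2)^{-1}$ is
$(\alpha^{-2}\tau^2+|\xi|^2)^{-1}$, by rescaling the Newtonian kernel. The
identity extends analytically to $\Re\alpha>0$. Fix $0<\theta<\pi/2$, take
$\alpha=e^{i(\pi-\theta)/2}$, and let $E$ be the real part of this even
kernel. Then
\[
0<E(z)\le C_\theta|z|^{-2},\qquad
\hat E(\tau,\xi)=\Re\frac1{|\xi|^2-e^{i\theta}\tau^2}.
\]
Let $\sigma=|\xi|^2-\tau^2$ be the symbol of $\Box$. We have
\[
1-\sigma\hat E=\Re\frac{(1-e^{i\theta})\tau^2}{|\xi|^2-e^{i\theta}\tau^2},
\qquad
\big||\xi|^2-e^{i\theta}\tau^2\big|\ge\max(|\sigma|,\tau^2\sin\theta).
\]
Therefore $r_n=w_n-E*\Box w_n$ satisfies
\begin{equation}\label{eq:r}
\|r_n\|_2\to0,\qquad\|r_n\|_{H^1}\le C,\qquad\|\Box r_n\|_{H^{-1}}\le C\theta,
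\end{equation}
with $C$ independent of $\theta$.

\emph{Step 2. An upper bound for $r_n-w_n$.} Let $E_\rho=E\,\omega(\cdot/\rho)$,
where $\omega\in C_c^\infty(\R^4)$, $0\le\omega\le1$, and $\omega=1$ near $0$.
For fixed $\rho$, the function $(E-E_\rho)*\Box w_n=\Box(E-E_\rho)*w_n$ tends
to zero uniformly. This remains true for $\rho=\rho_n$ if $\rho_n\to0$ slowly
enough. By scaling,
\[
\|E_\rho\|_1\le C_\theta\rho^2,\qquad
|\hat E_\rho|\le C_\theta\min\big(\rho^2,|(\tau,\xi)|^{-2}\big).
\]
Hence $W_n=E_{\rho_n}*f_n'\to0$ in $H^1$. Moreover
\[
E_{\rho_n}*(\eta g_n)\le C_\theta\rho_n+V_n,\qquad
V_n=C_\theta|z|^{-2}*\big(\eta(g_n-\rho_n^{-1})^+\big).
\]
By equi-integrability, $V_n$ is the Newtonian potential of a nonnegative
density that tends to zero in $L^1$. Thus $V_n\to0$ in $L^1_{\rm loc}$ and
$\|\nabla\min(V_n,k)\|_2^2\le k\|\Delta_zV_n\|_1\to0$ for each $k$. Since
$E_{\rho_n}*(\eta\nu_n)\geq0$, there are constants $\ep_n\downarrow0$ such that
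\begin{equation}\label{eq:low}
r_n-w_n\le V_n+|W_n|+\ep_n .
\end{equation}

\emph{Step 3. Conclusion.} Fix $\Lambda\geq1$, and set
\[
s_n=|w_n|+|r_n|,\qquad\zeta_n=(1-\Lambda^{-1}\log^+s_n)^+ .
\]
Then $\zeta_n\to1$ in measure and
$\|(1+s_n)\nabla\zeta_n\|_2\le C/\Lambda$. By \eqref{eq:test},
\begin{equation}\label{eq:s1}
\limsup\int\varphi\nu_n(1-\zeta_n)\le C/\Lambda .
\end{equation}
As $s_n\le e^\Lambda$ where $\zeta_n>0$, \eqref{eq:low} gives
$\zeta_n(r_n-w_n)\le\min(V_n,e^\Lambda)+\min(|W_n|,e^\Lambda)+\ep_n$. Using
\eqref{eq:test} again,
\begin{equation}\label{eq:s2}
\limsup\int\varphi\nu_n\zeta_n(r_n-w_n)\le0 .
\end{equation}
Finally, $\zeta_nr_n$ is uniformly bounded and tends to zero weakly in
$H^1$. With $\psi_n=\varphi\zeta_n$, the first part of \eqref{eq:test} yields
\begin{align*}
\int\varphi\nu_n\zeta_nr_n&=\ip{\Box w_n}{\psi_nr_n}+o(1)\\
&=\ip{\Box r_n}{\psi_nw_n}
+\int(w_nJ\nabla r_n-r_nJ\nabla w_n)\cdot\nabla\psi_n+o(1).
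\end{align*}
By \eqref{eq:r}, the absolute value of this is at most
$C(\theta+\Lambda^{-1})+o(1)$, with $C$ independent of $\theta$ and $\Lambda$.
Combine this with \eqref{eq:s1}, \eqref{eq:s2} and the inequality
$\min(1,|w_n|)\le(1-\zeta_n)-\zeta_nw_n+2w_n^+$. We obtain
\[
\limsup\int\varphi\nu_n\min(1,|w_n|)\le C(\theta+\Lambda^{-1}),
\]
and it suffices to let $\theta\to0$ and $\Lambda\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Some preparations}
Fix $c\in(a,b)$, with $c=0$ if $a<0<b$, and $\gamma\in\beta(c)$. Replacing
$j(y)$, $F$, $\mu$ by $j(y)-j(c)-\gamma(y-c)$, $F-\gamma$, $\mu-\gamma\,dz$
affects neither \eqref{eq:H} nor the conclusions. We thus assume that
$j\geq j(c)=0$. Since $\beta$ is bounded on compact subsets of $(a,b)$, for
$m\in\beta(y)$ we have $m(y-c)\ge0$ and
\begin{equation}\label{eq:m}
|m|\le C(1+m(y-c)),\qquad m^+\le\ep m(y-c)+C_\ep\quad\text{if }b=\infty,
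\end{equation}
for every $\ep>0$. The analogous bound holds for $m^-$ if $a=-\infty$.

Let $\beta_\lambda=j_\lambda'$ be the Yosida approximation of $\beta$. It is
Lipschitz, and $0\le j_\lambda\uparrow j$ as $\lambda\downarrow0$. If
$y=(I+\lambda\beta)^{-1}r$ and $m=\beta_\lambda(r)$, then
\begin{equation}\label{eq:yos}
m\in\beta(y),\qquad r=y+\lambda m,\qquad
j_\lambda(r)=j(y)+\tfrac\lambda2m^2,\qquad|y-c|\le|r-c| .
\end{equation}
Given $\lambda_n\downarrow0$ and functions $u_n$, we use the notation
\[
y_n=(I+\lambda_n\beta)^{-1}u_n,\qquad m_n=\beta_{\lambda_n}(u_n),\qquad
\cE_n(t)=\int_D\en_n(t)\,dx,
\]
where $\en_n,L_n,S_n$ are the values of $\en,L,S$ at
$(\nabla u_n,j_{\lambda_n}(u_n))$. We also fix a sequence $(\varphi_i)$ of
nonnegative functions in $C_c^\infty(D_T)$ that is uniformly dense among the
nonnegative functions in $C_c(D_T)$.

\subsection{Identification of the limit}
The following statement is deterministic. The assumptions on $\beta$ are
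those of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:cl}
Let $u_n\in H^1(D_T)$ and $Z_n\in L^2(D_T)$ satisfy \eqref{eq:weak} with the
measure $m_n\,dz$. Suppose that $u_n\to u$ in $C([0,T];L^2)$, $Z_n\to Z$ in
$L^2(D_T)$, and
\[
\sup_n\esssup_t\cE_n(t)<\infty,\qquad
\sup_n\|\Div(\varphi_iS_n)\|_*<\infty\quad\text{for each }i .
\]
Then $(u,Z)$ satisfies \eqref{eq:weak} with a measure $\mu\in\beta(u)$.
Moreover,
\[
\esssup_t\cE(u,\partial_tu)\le\limsup_n\esssup_t\cE_n,\qquad
|\mu|([0,T)\times D)\le\limsup_n\|m_n\|_1 .
\]
\end{prop}
\begin{proof}
\emph{Step 1. Limits.} Extend $u_n,y_n,m_n,u$ evenly in $t$, and $Z_n,Z$
oddly, to $O=(-T,T)\times D$. Then \eqref{eq:weak} becomes
\begin{equation}\label{eq:O}
\Box u_n+m_n=\partial_tZ_n\qquad\text{in }\mathcal D'(O).
\end{equation}
We have $u_n\wto u$ in $H^1(O)$, and so
$m_n\wto\hat\mu:=\partial_tZ-\Box u$ in $H^{-1}(O)$. For
$0\le\varphi\in C_c^\infty(O)$,
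\begin{equation}\label{eq:loc}
\int\varphi\,m_n(y_n-c)\le\ip{m_n}{\varphi(u_n-c)}\le C_\varphi .
\end{equation}
By \eqref{eq:m}, $(m_n)$ is bounded in $L^1_{\rm loc}(O)$, so $\hat\mu$ is a
measure, even in $t$. Furthermore, $(m_n^+)$ is locally equi-integrable if
$b=\infty$, and $(m_n^-)$ is if $a=-\infty$. Equation \eqref{eq:weak} holds
with $\mu=\hat\mu|_{t>0}+\frac12\hat\mu|_{t=0}$.

By \eqref{eq:yos}, $\|u_n-y_n\|_2^2\le C\lambda_n$. Passing to a subsequence,
$y_n\to u$ a.e. Thus $a\le u\le b$. Also $j(y_n)\to j(u)$ a.e., since $j$ is
continuous on $[a,b]\cap\R$ as a function into $[0,\infty]$. The last two
assertions of the proposition follow by lower semicontinuity. In
particular, $j(u)\in L^1(O)$.

\emph{Step 2. Absence of spikes.} We claim that, for all small $\delta>0$
and all $0\le\varphi\in C_c^\infty(O)$,
\begin{equation}\label{eq:C}
\int_{A_n}\varphi|m_n|\to0,\qquad\text{where }A_n=\{|y_n-u|>\delta\}.
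\end{equation}
Note that $|A_n|\to0$. If $(a,b)=\R$, the claim follows from
equi-integrability.

Suppose next that $d\le3$ and exactly one endpoint is finite, say $a$. Set
$\nu_n=m_n^-$ and $g_n=m_n^+$; the latter is locally equi-integrable. Where
$\nu_n>0$ we have $u_n\le y_n\le c$. If in addition $y_n>u+\ep$, then
$y_n>a+\ep$, so that $\nu_n\le C_\ep$. Hence
\[
\nu_n(u_n-u)^+\le\ep\nu_n+C_\ep|y_n-u|\qquad\text{for every }\ep>0,
\]
and Proposition~\ref{prop:3d} applies. It gives
$\int\varphi\nu_n\one_{\{u-y_n>\delta\}}\to0$. On $\{y_n-u>\delta\}$ the
functions $\nu_n$ are uniformly bounded, and \eqref{eq:C} follows.

In the remaining cases, either $(a,b)$ is bounded, and we set $p=2$, or
\eqref{eq:H} holds, and we set $p=2d/(d-2)$. The functions
$R_n=1+m_n(y_n-c)+|y_n|^p$ are bounded in $L^1_{\rm loc}(O)$, by
\eqref{eq:loc} and the Sobolev inequality. Proposition~\ref{prop:usc} gives
\begin{equation}\label{eq:L}
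\limsup\int\varphi L_n\le\int\varphi L(\nabla u,j(u))
\end{equation}
for $\varphi=\varphi_i$. Since the $L_n$ are even in $t$ and bounded in
$L^\infty(-T,T;L^1(D))$, \eqref{eq:L} extends to all $0\le\varphi\in C_c(O)$.

Take an interval $I=[a',b']\subset(a,b)$ of length at least $\delta$,
containing $c$, with $a'\le a+\delta$ if $a$ is finite and $b'\ge b-\delta$
if $b$ is finite. Set $w=\max(a',\min(u,b'))$. By \eqref{eq:yos},
\[
H_n:=m_n(y_n-w)-2j(y_n)=m_n(u_n-w)-2j_{\lambda_n}(u_n).
\]
Testing \eqref{eq:O} with $\varphi u_n$, and its limit with $\varphi u$, we get
\[
\int\varphi\,m_nu_n=\ip{\hat\mu}{\varphi u}
+\int\varphi\big(q(\nabla u_n)-q(\nabla u)\big)+o(1).
\]
Together with \eqref{eq:L}, this gives
\begin{equation}\label{eq:up}
\limsup\int\varphi\big(H_n+2j(u)\big)\le\ip{\hat\mu}{\varphi(u-w)}.
\end{equation}

On the other hand, for every $\ep>0$,
\begin{equation}\label{eq:pt}
H_n\ge\delta|m_n|\one_{A_n}-\ep R_n-C_{\ep,I}.
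\end{equation}
This is clear where $y_n\in I$, since $m_n$ and $j(y_n)$ are bounded there.
By symmetry, two other regions need to be checked.
\begin{itemize}
\item Let $a>-\infty$ and $y_n<a'$. Then $m_n\le0$ and $w>y_n$. On $A_n$ we
must have $u>y_n+\delta$, hence $w\geq y_n+\delta$. So
$m_n(y_n-w)\geq\delta|m_n|\one_{A_n}$. By convexity,
$j(y_n)\le j(a+\ep')+\ep'|m_n|$ for small $\ep'>0$, and $|m_n|\le CR_n$.
\item Let $b=\infty$ and $y_n>b'$. Where $y_n$ stays bounded, so does $m_n$.
For large $y_n$ we have $|m_n|\le\ep'R_n$, and
$m_ny_n-2j(y_n)\ge-C\ep'R_n$ by \eqref{eq:H}. Here $\ep'>0$ is arbitrary,
and $w$ is bounded.
\end{itemize}
This proves \eqref{eq:pt}.

Let $B_n=A_n\cup\{j(y_n)>j(u)+1\}$, so that $|B_n|\to0$. We have
$m_n(y_n-w)\geq j(y_n)-j(w)$ and $j(w)\le j(u)$. Therefore, outside $B_n$,
\[
H_n+2j(u)\ge j(u)-j(y_n)\geq-1,
\]
and $j(u)-j(y_n)\to0$ a.e. We use this outside $B_n$, use \eqref{eq:pt} on
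$B_n$, and let $n\to\infty$ and then $\ep\to0$. Inequality \eqref{eq:up}
becomes
\[
\delta\limsup\int_{A_n}\varphi|m_n|\le\ip{\hat\mu}{\varphi(u-w)}.
\]
As $I$ increases to $(a,b)$, $w\to u$ in $H^1(O)$. This proves \eqref{eq:C}.

\emph{Step 3. The inclusion.} Let $r\in(a,b)$, $0\le\vartheta\in C_c^1(\R)$
and $0\le\varphi\in C_c^\infty(O)$. Outside $A_n$ we have
$m_n(u-r)\geq j(y_n)-j(r)-\delta|m_n|$, while $\vartheta(u)(u-r)$ is bounded
everywhere. By Lemma~\ref{lem:cap}, \eqref{eq:C} and Fatou's lemma, letting
$n\to\infty$ and then $\delta\to0$,
\[
\int\varphi\,\vartheta(\tilde u)(\tilde u-r)\,d\hat\mu
=\lim_n\int\varphi\,\vartheta(u)(u-r)m_n
\ge\int\varphi\,\vartheta(u)\big(j(u)-j(r)\big).
\]
As $\varphi$ is arbitrary, this is an inequality between measures. It holds
separately for the two parts of the Lebesgue decomposition
$\hat\mu=g\,dz+\hat\mu_s$. Using countably many $\vartheta$, we obtain
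\[
g(u-r)\ge j(u)-j(r)\ \text{ a.e.},\qquad(\tilde u-r)\hat\mu_s\geq0
\]
for all rational $r\in(a,b)$. The first inequality and the continuity of $j$
give $g\in\partial j(u)$. The second gives $\tilde u\geq b$
$\hat\mu_s^+$-a.e.\ and $\tilde u\le a$ $\hat\mu_s^-$-a.e. Since
$a\le\tilde u\le b$, we conclude that $\mu\in\beta(u)$.
\end{proof}

\subsection{A priori estimates}
Let $\lambda_n=1/n$, and set $\pi_n(s)=iT/n$ for $iT/n<s\le(i+1)T/n$.
Consider the system
\begin{gather*}
du_n=v_n\,dt,\qquad dv_n=(\Delta u_n-m_n)\,dt+dZ_n,\qquad
(u_n,v_n)(0)=(u_0,v_0),\\
Z_n(t)=v_0+\int_0^tf_n\,ds+\int_0^t\Phi_n\,dM,\qquad
f_n=F(u_n\circ\pi_n),\quad\Phi_n=G(u_n\circ\pi_n).
\end{gather*}
On each interval of the grid, this is an equation for $(u_n-h,v_n)$ in
$H^1_0\times L^2$, with Lipschitz drift and additive noise. It has a
c\`adl\`ag mild solution with square integrable supremum (see \cite{PZ}).
This solution satisfies \eqref{eq:weak} with $Z_n$ and $m_n\,dz$.

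Let $e_0=(1,0,\dots,0)$. For $0\le\psi\in C_c^\infty(\R\times D)$, the
balance of energy and momentum reads
\begin{equation}\label{eq:ito}
\int_D\psi S_ne_0\,dx\,\Big|_0^t
=\int_0^t\!\!\int_DS_n\nabla\psi
+\int_0^t\ip{\psi J\nabla u_n(s-)}{dZ_n}
+\frac12\big[(\sqrt\psi\,\Phi_n)\cdot M\big](t)\,e_0 .
\end{equation}
The first component of \eqref{eq:ito} also holds for $\psi=1$. To see this,
project $(u_n-h,v_n)$ onto the first $k$ Dirichlet eigenfunctions, which are
smooth in $D$. Apply the finite dimensional It\^o formula to the quadratic
part of $S_ne_0$, and integrate by parts in $x$. The resulting identity
involves only first derivatives of the projections, so one can let
$k\to\infty$ by dominated convergence. The term containing $m_n$ then
produces the remaining part of $S_n$, because
$m_n\nabla u_n=\nabla j_{\lambda_n}(u_n)$.

\begin{prop}\label{prop:ap}
For each $0\le\varphi\in C_c^\infty(D_T)$,
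\[
\sup_n\E\Big(\sup_t\cE_n(t)+\|\Div(\varphi S_n)\|_*\Big)<\infty .
\]
If $h=0$ and $a<0<b$, then also $\sup_n\E\|m_n\|_{L^1(D_T)}<\infty$.
\end{prop}
\begin{proof}
We use the bound $\E\sup|Y|\le3\,\E\langle Y\rangle(T)^{1/2}$, valid for
locally square integrable real martingales starting from $0$. Take $\psi=1$
in \eqref{eq:ito}. The linear growth of $F$ and $G$ and the inequalities of
Poincar\'e, Young and Gronwall give $\E\sup_t\cE_n\le C$, because
$j_{\lambda_n}(u_0)\le j(u_0)$. It follows that $\E\sup_t\|Z_n\|_2^2\le C$.

If $h=0=c$, testing the equation with $u_n$ gives
\[
\int_{D_T}m_nu_n=\int_{D_T}\big(q(\nabla u_n)-Z_nv_n\big)
-\ip{v_n(T)-Z_n(T)}{u_n(T)} .
\]
The last assertion thus follows from \eqref{eq:m}.

Let $\gamma_n=f_n^2+\sum_i(\Phi_nQ^{1/2}\mathsf e_i)^2$, a function of
$(\omega,t,x)$, where $(\mathsf e_i)$ is an orthonormal basis of $\cH$. Then
$\E\int_{D_T}\gamma_n\le C$. For $0\le\psi\in C_c^\infty(D_T)$, put
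\[
A=\E\int|\nabla\psi|\en_n,\qquad B=\E\int\psi\gamma_n,\qquad
X=\E\sup_t\int_D\psi\en_n\,dx<\infty .
\]
By the Cauchy-Schwarz inequality, the expected suprema of the last two terms
of \eqref{eq:ito} are at most $C\sqrt{XB}$ and $B$, respectively. The first
component of \eqref{eq:ito} gives $X\le C(A+\sqrt{XB}+B)$, hence
$X\le C(A+B)$. Taking $t=T$ in \eqref{eq:ito}, we then obtain
\[
\E|\ip{\Div S_n}{\psi}|\le C\big(\sqrt{AB}+B\big).
\]
Choose $\psi=\varphi\,\Gamma_s(z-\cdot)$, with $0<s\le1$, so that
$\ip{\Div S_n}{\psi}=P_s(\varphi\Div S_n)(z)$. The integrals of $A$ and $B$
over $z\in\R^N$ are at most $C_\varphi s^{-1/2}$ and $C_\varphi$. Hence
\[
\E\|P_s(\varphi\Div S_n)\|_1\le C_\varphi s^{-1/4}.
\]
Since $2/3+1/4<1$ and $\Div(\varphi S_n)=\varphi\Div S_n+S_n\nabla\varphi$,
the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Step 1. The extension.} By Proposition~\ref{prop:ap}, there are
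$\ep_i>0$ such that the random variables
\[
K_n=\sup_t\cE_n(t)+\sum_i\ep_i\|\Div(\varphi_iS_n)\|_*
\]
have bounded expectations. If $h=0$ and $a<0<b$, we add $\|m_n\|_1$ to $K_n$.
Let $\cX$ be the set of pairs $(u,K)\in C([0,T];L^2)\times\R_+$ such that
$u-h\in L^\infty(0,T;H_0^1)$ and $\esssup_t\|\nabla u(t)\|_2^2\le2K$. This set
is closed, and convergence in $\cX$ implies weak convergence in $H^1(D_T)$.
Its subsets $\{K\le k\}$ are compact, by the theorems of Rellich and
Arzel\`a-Ascoli. So $(u_n,K_n)$ is tight in $\cX$.

Pass to the subsequence given by Theorem~\ref{thm:jm}, and let $(u,K)$ be the
second coordinate on $(\Omega\times\cX,\bar\P)$. Then $u(0)=u_0$ a.s., and
$\E K<\infty$. We use the usual augmentation of the filtration
$\cF_t\otimes\sigma(u(s):s\le t)$. Let $Y$ be an $(\cF_t)$-martingale, $s<t$,
$A\in\cF_s$, and let $\phi$ be a bounded continuous function of
$u|_{[0,s]}$. The identity $\E[\one_A\phi(u_n)(Y(t)-Y(s))]=0$ passes to the
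limit, by truncation of $Y(t)-Y(s)$. Hence we have constructed an extension.
Define $Z$ on it as in Definition~\ref{def:sol}.

\emph{Step 2. The stochastic integral.} Let $\Pi_k$ be the projection onto
the first $k$ eigenvectors of $Q$ with positive eigenvalue (all of them, if
there are fewer), and set
\[
Z^k(u)=v_0+\int_0^\cdot F(u)\,ds+\int_0^\cdot G(u\circ\pi_k)\Pi_k\,dM .
\]
The last integral is a finite sum. Thus $Z^k$ is a map
$\Omega\times\cX\to L^2(D_T)$, continuous in its second variable, and
$(u_n,K_n,Z^k(u_n))\to(u,K,Z^k(u))$ in law for each $k$. Uniformly on compact
subsets of $\cX$, we have $F(u\circ\pi_n)\to F(u)$,
$G(u\circ\pi_n)\to G(u)$ and $G(u\circ\pi_k)\Pi_k\to G(u)$, in mean square on
$[0,T]$. Tightness and Lenglart's inequality give
\[
\lim_k\limsup_n\P\big(\|Z_n-Z^k(u_n)\|_{L^2(D_T)}>\ep\big)=0
\qquad\forall\ep>0,
\]
and likewise $Z^k(u)\to Z$ in probability. Therefore
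$(u_n,K_n,Z_n)\to(u,K,Z)$ in law.

\emph{Step 3. The reaction.} Let $\zeta$ be a point in the support of the law
of $(u,K,Z)$. By the portmanteau theorem, each neighbourhood of $\zeta$
contains $(u_n,K_n,Z_n)$ with positive probability for all large $n$. We can
therefore choose $n_k\to\infty$, and points $\omega_k$ at which the $n_k$-th
equation holds, such that
\[
(u_{n_k},K_{n_k},Z_{n_k})(\omega_k)\to\zeta .
\]
Proposition~\ref{prop:cl} applies to this deterministic sequence. The
support has full measure, so almost surely \eqref{eq:weak} holds with some
$\mu\in\beta(u)$, and $\esssup_t\cE(u,\partial_tu)\le K$. If $h=0$ and
$a<0<b$, also $|\mu|([0,T)\times D)\le K$. The measure $\mu$ is determined by
\eqref{eq:weak}, hence depends measurably on $(u,Z)$. This proves all the
assertions except \eqref{eq:ei}.

\emph{Step 4. The energy inequality.} For $\ep>0$, let
$W_n(t)=\exp(-\ep\sup_{s\le t}\|u_n(s)\|_2^2)$, and define $W$ in the same way
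from $u$. The process $W_n$ is adapted, continuous and nonincreasing. Since
$\cE_n\ge0$, the product rule and \eqref{eq:ito} with $\psi=1$ give
\[
\E\,W_n(t)\cE_n(t)\le\E\,\cE(u_0,v_0)+\E\int_0^tW_n\ip{f_n}{v_n}\,ds
+\frac12\E\int_0^tW_n|\Phi_n|^2_{Q_M}\,d\langle M\rangle .
\]
The two integrals are bounded by $C_\ep(1+K_n^{1/2})$, and so are uniformly
integrable. Removing $\pi_n$ from $f_n$ and $\Phi_n$ changes them by terms
that tend to zero in probability. After this change they are functions of
$(\omega,(u_n,K_n))$, continuous in the second variable. Their expectations
therefore converge, by Theorem~\ref{thm:jm}.

Multiply by a continuous function $\phi(t)\geq0$ and integrate in $t$. On the
left, replace $j_{\lambda_n}$ by $j_\lambda$, with $\lambda\geq\lambda_n$
fixed. This decreases the left-hand side and turns it into the expectation
of a nonnegative lower semicontinuous function on $\cX$. Let $n\to\infty$,
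then $\lambda\to0$, and finally $\ep\to0$, so that $W\uparrow1$. Since
$\E K<\infty$, dominated convergence gives \eqref{eq:ei} integrated against
$\phi$. As $\phi$ is arbitrary, the theorem is proved. \qed

\end{document}
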